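# Weighted Poincaré inequality, Ricci curvature and surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang studied manifolds whose Ricci curvature is bounded below by $-\gamma$ times the weight of a Poincaré inequality, for $\gamma=\frac4{n-1}$ and $\gamma=\frac{n-1}{n-2}$. We determine which simply connected manifolds satisfy conditions of this kind. A closed simply connected manifold of dimension $n\ge5$ has a metric with $-\frac4{n-1}\Delta+\mathrm{Ric}>0$ if and only if it has a metric of positive scalar curvature. For $\gamma\ge1$, every such manifold has a metric with $-\gamma\Delta+\mathrm{Ric}>0$. The same classification holds for complete manifolds with a Euclidean end. The main tool is a surgery theorem that makes no assumption on the metric near the surgery sphere.

**Table of Contents**

§0 Introduction
§1 Supersolutions and a Standard Form
§2 Slowly Varying Warped Products
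§3 Surgery
§4 Blocks and Projective Blow-up
§5 Regluing of Disk Bundles
§6 Bordism
§7 Proofs of the Main Theorems

## §0 Introduction

A lower bound on the Ricci curvature keeps much of its force when it is only required to hold as a quadratic form inequality. Many obstructions are known in this setting, but few constructions. The purpose of this paper is to decide which simply connected manifolds carry such metrics. We begin with a notion of Li and Wang [L-W].

**Definition 0.1.** A complete manifold $(M^n,g)$ has *property $(\mathcal P_\rho)$*, for a function $\rho\ge0$, if $\rho\,g$ is complete and
$$\int_M\rho\,\phi^2\le\int_M|\nabla\phi|^2\qquad\text{for all }\phi\in C_c^\infty(M).$$

**Definition 0.2.** Let $\mathrm{Ric}(x)$ be the smallest eigenvalue of the Ricci tensor at $x$. For $\gamma>0$, we write $\lambda_1(-\gamma\Delta+\mathrm{Ric})$ for the infimum of $\int_M(\gamma|\nabla\phi|^2+\mathrm{Ric}\,\phi^2)$ over $\phi\in C_c^\infty(M)$ with $\int_M\phi^2=1$.

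Property $(\mathcal P_\rho)$ and the bound $\mathrm{Ric}\ge-\gamma\rho$ together give $\lambda_1(-\gamma\Delta+\mathrm{Ric})\ge0$. Two constants appear in [L-W], both for $n\ge4$. If $\gamma=\frac{n-1}{n-2}$ and $\rho$ obeys a growth bound, then $M$ has only one nonparabolic end or is a warped product. If $\gamma=\frac4{n-1}$ and $\rho\to0$ at infinity, then $M$ has only one end.

The same constants govern the later theory. For $\gamma<\frac4{n-1}$, a manifold with two ends and $\lambda_1(-\gamma\Delta+\mathrm{Ric})\ge0$ is a Riemannian product [A-P-X], [C-M-M-R]. Warped versions are given in [M-P] and [S-W-Z]. For $\gamma\le\frac{n-1}{n-2}$, a closed manifold with $\lambda_1(-\gamma\Delta+\mathrm{Ric})\ge n-1$ has finite fundamental group and volume at most that of the unit sphere [A-X1].

It is therefore natural to ask what else these conditions say about the topology. Set
$$\gamma_n=\frac{4}{n-2+\sqrt{2(n-2)}},\qquad\text{so that}\qquad \gamma_n<\frac4{n-1}<\frac{4(n-1)}{n(n-2)}<\frac4{n-2}.$$
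Let $\alpha:\Omega_n^{Spin}\to KO_n$ denote the index of the Dirac operator.

**Theorem A.** *Let $M^n$ be a closed simply connected manifold with $n\ge5$, and let $\gamma_n<\gamma\le\frac{4(n-1)}{n(n-2)}$. The following are equivalent.*

1. *$M$ has a metric with $\lambda_1(-\gamma\Delta+\mathrm{Ric})>0$.*
2. *$M$ has a metric of positive scalar curvature.*
3. *$M$ is not spin, or $M$ is spin and $\alpha(M)=0$.*

The equivalence of (2) and (3) is the theorem of Hitchin, Gromov–Lawson and Stolz [Hi], [G-L], [S1]. The new assertion is that these conditions imply (1). Note that the range of $\gamma$ includes values for which both the splitting theorem and the volume bound hold. Stolz [S2] conjectured that the Witten genus is a further obstruction to pointwise positive Ricci curvature. Theorem A shows that there is no further obstruction to the spectral condition.

For slightly larger $\gamma$, even the index obstruction disappears.

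**Theorem B.** *Let $M^n$ be a closed simply connected manifold with $n\ge5$. Assume either that $\gamma>\frac4{n-2}$, or that $\gamma>\gamma_n$ and $M$ has a metric of positive scalar curvature. Then for every $\varepsilon>0$ there is a metric on $M$ with*
$$\lambda_1(-\gamma\Delta+\mathrm{Ric})>n-1-\varepsilon$$
*that contains an isometric copy of the complement of an $\varepsilon$-ball in the unit sphere. In particular, when $\gamma\ge1$ this holds for every such $M$.*

Thus the volume bound of [A-X1] is sharp on each of these manifolds. For the complete manifolds considered in [L-W], we obtain the following.

**Theorem C.** *Let $M^n$ be a closed simply connected manifold with $n\ge5$. Consider complete manifolds that are isometric to the exterior of a Euclidean ball outside a compact set, and whose conformal compactification is diffeomorphic to $M$.*

1. *One of them has property $(\mathcal P_\rho)$ with $\mathrm{Ric}\ge-\frac4{n-1}\rho$ if and only if $M$ has a metric of positive scalar curvature.*
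2. *One of them always has property $(\mathcal P_\rho)$ with $\mathrm{Ric}\ge-\frac{n-1}{n-2}\rho$.*

*In both cases $\rho$ can be chosen positive and equal to the Hardy weight $\frac{(n-2)^2}{4r^2}$ near infinity.*

In §1 we put a metric into a standard form near a submanifold, and in §2 we study a family of warped products. These are combined in §3 to prove the main analytic result.

**Theorem D.** *Let $(M^n,g)$ be closed with $\lambda_1(-\gamma\Delta+\mathrm{Ric})>\lambda$. Let $M'$ be obtained by surgery on an embedded framed sphere $S^p$, where $1\le p\le n-3$ and*
$$\gamma>\gamma_{n,p}=\frac4{n-2+\sqrt{(n-2)(n-p-1)}}.$$
*Then $M'$ has a metric with $\lambda_1(-\gamma\Delta+\mathrm{Ric})>\lambda$ that equals $g$ outside any prescribed neighborhood of the sphere.*

We have $\gamma_{n,p}\le\gamma_{n,n-3}=\gamma_n$. The range of $p$ is optimal for $\gamma\le\frac{n-1}{n-2}$, because surgery with $p=0$ or $p=n-2$ can turn $S^n$ into $S^1\times S^{n-1}$.

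Since connected sums are not available, Theorem D alone does not reach all bordism classes. We introduce two further operations for this purpose, a blow-up in §4 and a regluing in §5. The required topology is collected in §6, and Theorems A, B and C are proved in §7.

The closest earlier result is the theorem of Antonelli and Xu [A-X2], which treats $p=0$ for $\gamma>\frac{n-1}{n-2}$. Our overall plan follows Gromov and Lawson [G-L]. Surgery for pointwise positive Ricci curvature was developed by Sha–Yang [S-Y] and Wraith [Wr], and for the Bakry–Émery tensor by Reiser–Tripaldi [R-T]. Those results require a special form of the metric near the sphere.

Our new step is to shrink an arbitrary sphere until the Sha–Yang construction applies, paying for the negative curvature with a Hardy inequality. Shrinking along a submanifold is reminiscent of the scalar curvature examples in [L-N-N]. The metrics in §4 are relatives of those of Perelman [P] and Burdick [Bu], and cones with slowly varying cross sections are used in [C-N].

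Two cases remain undecided here. We do not know whether Theorem A holds for $0<\gamma\le\gamma_n$. We also do not settle the case $\alpha(M)\ne0$ with $\frac{4(n-1)}{n(n-2)}<\gamma\le\frac4{n-2}$.

## §1 Supersolutions and a Standard Form

In this section, we replace the spectral condition by a pointwise one and normalize it near a submanifold. Fix $\gamma>0$. A *pair* $(g,u)$ consists of a metric and a smooth positive function. We set
$$Q=Q(g,u)=\mathrm{Ric}_g-\gamma\,\frac{\Delta u}{u}\,g,$$
and write $Q>\lambda$ for $Q>\lambda g$.

On a closed manifold, $\lambda_1(-\gamma\Delta+\mathrm{Ric})>\lambda$ if and only if $Q(g,u)>\lambda$ for some $u$. One direction follows from Barta's inequality
$$\int|\nabla\phi|^2\ge-\int\frac{\Delta u}{u}\,\phi^2.\tag{1.1}$$
For the other, take the first eigenfunction of $-\gamma\Delta+V$, where $V\le\mathrm{Ric}$ is smooth and uniformly close to $\mathrm{Ric}$.

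For fixed $g$, the inequality $Q>\lambda$ is linear in $u$. Replacing $g$ by $\delta^2g$ multiplies the eigenvalues of $Q$ by $\delta^{-2}$.

We call a pair *good* if $Q>0$ and $\Delta u<0$. On a compact set this is an open condition in the $C^2$ topology. A good pair stays good after taking the product with a Euclidean space.

**Definition 1.1.** Let $P$ be a closed submanifold of a manifold $M$, which need not be compact. Let $M'$ be obtained by removing a tubular neighborhood of $P$ and gluing in another compact manifold. This operation is *admissible* if the following holds for every $\lambda$, every pair on $M$ with $Q>\lambda$, and every neighborhood $U$ of $P$. There is a pair on $M'$ with $Q>\lambda$ that agrees with the given pair outside $U$, and that has $\Delta u<0$ everywhere if the given pair does.

Let $P$ have codimension $q\ge3$ and normal bundle $\nu$. Identify a neighborhood of $P$ with a disk bundle in $\nu$ by the exponential map of $g$, and let $t$ be the norm on $\nu$. Choose *any* metric $g_P$ on $P$ and *any* metric connection on $\nu$. Let $g_0$ be the resulting connection metric on the total space of $\nu$.

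**Lemma 1.2.** *Suppose $Q(g,u)>\lambda$, and put $\beta=\frac{q-2}2$. There is a pair on $M\setminus P$ with $Q>\lambda$ that equals $(g,u)$ outside $U$ and equals $(g_0,\varepsilon t^{-\beta})$ near $P$, for some $\varepsilon>0$. If $\Delta u<0$, the new pair has the same property.*

*Proof.* Let $x_i$ be points with $t_i=t(x_i)\to0$. Dilate bundle coordinates around the foot point of $x_i$ by $t_i^{-1}$. Along a subsequence, $t_i^{-2}g$ and $t_i^{-2}g_0$ converge smoothly to flat product metrics on $\mathbb R^{n-q}\times\mathbb R^q$. The two limits differ only in the inner product on the first factor. For either limit, and for any convex combination of them,
$$\Delta t^{-\beta}=-\beta^2t^{-\beta-2}.\tag{1.2}$$

It follows that $Q(g,t^{-\beta})>\lambda$ and $\Delta t^{-\beta}<0$ on a region $\{0<t\le t_0\}\subset U$. Let $\chi$ be a cut-off function supported in $\{t<t_0\}$ and equal to $1$ on $\{t\le t_0/2\}$. For small $\varepsilon$, the function $u+\varepsilon\chi t^{-\beta}$ satisfies the same strict inequalities as $u$. This holds by linearity on $\{t\le t_0/2\}$ and by openness elsewhere.

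Now fix a smooth function $\Theta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\delta$, put $\theta=\Theta(\log t/\log\delta)$ near $P$, extend it by $1$, and set
$$g'=\theta g+(1-\theta)g_0,\qquad u'=\theta u+\varepsilon\chi t^{-\beta}.$$
As $\delta\to0$, the derivatives $(t\partial_t)^j\theta$ with $j\ge1$ tend to zero uniformly. On $\{t\le\delta\}$, the term $\theta u$ becomes negligible compared with $\varepsilon t^{-\beta}$. Hence every rescaled limit of $(g',u')$ at points of $\{0<t\le\delta\}$ is one of the flat pairs in (1.2).

For small $\delta$, we therefore have $\Delta u'<0$ and $Q\ge\gamma\beta^2/(2t^2)>\lambda$ on this set. On $\{t\le\delta^2\}$ the pair has the required form. ∎

The next lemma lets us treat the base of a bundle as flat.

**Lemma 1.3.** *Let $H$ be a compact Lie group, and let $\mathcal E\to P^p$ be a principal $H$-bundle with connection over a closed Riemannian manifold. Let $K$ be a compact $H$-manifold, possibly with boundary, with an invariant metric $g_K$ and invariant positive functions $u$ and $h$. Give $\mathcal E\times_HK$ the metric*
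$$g_L=g_K+L^2h^2g_P,$$
*for which the horizontal spaces are orthogonal to the fibers. Suppose $(g_K+h^2g_{\mathbb R^p},u)$ is good on $K\times\mathbb R^p$. Then there is $c>0$ such that $(g_L,u)$ is good, with $Q\ge c$, for all large $L$.*

*Proof.* Trivialize $\mathcal E$ near a point of $P$ and dilate normal coordinates on $P$ by $L$. The connection form and its derivatives become $O(L^{-1})$. Hence $g_L$ converges smoothly to $g_K+h^2g_{\mathbb R^p}$, uniformly in the chosen point. ∎

## §2 Slowly Varying Warped Products

In this section, we consider metrics of the form
$$g=dt^2+\eta(t)^2g_{S^m}+h(t)^2g_Y,\qquad t>0.$$
Here $m\ge2$, $Y^p$ is either $\mathbb R^p$ or the unit sphere, and $n=m+p+1$. We allow $p=0$. A dot denotes $t\frac d{dt}$. For a positive function $u(t)$, put
$$a=\frac{\dot\eta}{\eta},\qquad b=\frac{\dot h}{h},\qquad \beta=-\frac{\dot u}{u},\qquad D=ma+pb-1.$$
The Ricci tensor is diagonal, and the usual formulas give
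$$\begin{aligned}
t^2\,\mathrm{Ric}(\partial_t,\partial_t)&=-ma(a-1)-pb(b-1)-m\dot a-p\dot b,\\
t^2\,\mathrm{Ric}|_Y&\ge-bD-\dot b,\\
t^2\,\mathrm{Ric}|_{S^m}&=(m-1)\,t^2\eta^{-2}-aD-\dot a,\\
t^2\,u^{-1}\Delta u&=-\beta(D-\beta)-\dot\beta .
\end{aligned}\tag{2.1}$$
In the second line we dropped the nonnegative curvature of $Y$.

The choice $\beta=D/2$ produces the Hardy term $D^2/4$. This leads us to the open set
$$\mathcal A=\Big\{(a,b):\ D>0,\quad \tfrac\gamma4D^2>bD,\quad \tfrac\gamma4D^2>ma(a-1)+pb(b-1)\Big\}.$$
It contains the point $(1,0)$, which corresponds to the product of a cone with $Y$.

**Lemma 2.1.** *Let $\Gamma\subset\mathcal A$ be compact. There are $c,\varepsilon>0$ with the following property. The pair $(g,u)$ is good, with $t^2Q\ge\varepsilon$, wherever*
$$|\dot a|+|\dot b|+|\dot\beta|+|\beta-D/2|\le\varepsilon$$
*and one of the following holds:*

- (i) *$(a,b)\in\Gamma$ and $\eta\le ct$;*
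- (ii) *$|a-1|+|b|\le\varepsilon$ and $\eta\le t$.*

*Proof.* By (2.1) and the definition of $\mathcal A$, only the directions tangent to $S^m$ need checking. In case (i), the term $(m-1)t^2\eta^{-2}$ dominates all the others once $c$ is small. In case (ii), $aD$ is close to $m-1$. Hence $t^2Q|_{S^m}$ is at least $\frac\gamma4(m-1)^2$ up to a small error. ∎

**Corollary 2.2.** *Given $0<c\le1$ and $t_0>0$, there is a good pair with $h$ constant and $t^2Q\ge\varepsilon$, such that $\eta=t$ for $t\ge t_0$ and $\eta=ct$ for small $t$. There is another such pair with $\eta=t$ for $t\le t_0$ and $\eta=ct$ for large $t$. On each conical part, $u$ is a constant multiple of $t^{-(m-1)/2}$.*

*Proof.* Take $b=0$ and $\beta=D/2$. Let $a-1$ be a $C^1$-small bump function of $\log t$ with $\int|a-1|\,d\log t=|\log c|$. Choose it nonnegative and supported in $\{t<t_0\}$ in the first case. Choose it nonpositive and supported in $\{t>t_0\}$ in the second. Then $\eta\le t$, and Lemma 2.1(ii) applies. ∎

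To shrink $Y$ relative to $t$ as $t$ decreases, we need $b>1$. The next lemma is the source of our constants.

**Lemma 2.3.**

1. *If $p\ge1$ and $\gamma>\gamma_{n,p}$, there is a path in $\mathcal A\cap\{a\ge1\}$ from $(1,0)$ to a point with $b>1$.*
2. *If $\gamma>\frac4{n-2}$, then $\{1\}\times[0,1]\subset\mathcal A$.*

*Proof.* Put
$$D_*=n-2+\sqrt{m(n-2)},\qquad a_*=1+\sqrt{\frac{n-2}{m}},\qquad b_0=\frac{m-1}{D_*-p}\in(0,1).$$
The hypothesis of (1) says $\gamma/4>1/D_*$. Since $n-2=m+p-1$, we have
$$ma_*+p-1=D_*=ma_*(a_*-1).\tag{2.2}$$

On the segment from $(1,0)$ to $(1,b_0)$, we have $D>0$, $D\ge D_*b$ and $ma(a-1)+pb(b-1)\le0$. So this segment lies in $\mathcal A$.

Next consider the segment from $(1,b_0)$ to $(a_*,1)$. The affine relation $D=D_*b$ holds at both ends, hence everywhere on it. Therefore $\frac\gamma4D^2>D_*b^2=bD$. It remains to show that
$$\Phi=ma(a-1)+pb(b-1)-D_*b^2\le0.$$
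Along the segment, $da/db=(D_*-p)/m$, so
$$\frac{d^2\Phi}{db^2}=2(D_*-p)\Big(\frac{D_*-p}{m}-1\Big)>0.$$
We have $\Phi<0$ at $(1,b_0)$, and $\Phi=0$ at $(a_*,1)$ by (2.2). Convexity gives $\Phi\le0$ on the whole segment. Since $\mathcal A$ is open, the path can be continued to a point $(a_*,b_1)$ with $b_1>1$.

For (2), observe that on the given segment $D>0$, $D\ge(n-2)b$ and $pb(b-1)\le0$. ∎

## §3 Surgery

In this section, we prove the following statement. By the remarks at the start of §1, it contains Theorem D.

**Theorem 3.1.** *Let $1\le p\le n-3$ and $\gamma>\gamma_{n,p}$. Then surgery on a framed sphere $S^p\subset M^n$ is admissible.*

*Proof.* Put $m=n-p-1\ge2$. We may assume that the framing is orthonormal. Apply Lemma 1.2 with the unit round metric on $S^p$ and the flat connection given by the framing. Near the sphere, the pair becomes
$$g=dt^2+t^2g_{S^m}+g_{S^p},\qquad u=Ct^{-(m-1)/2}.\tag{3.1}$$
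Let $\Gamma$ be the path of Lemma 2.3(1), ending at $(a_*,b_1)$. Let $c$ and $\varepsilon$ be given by Lemma 2.1, and arrange that $c\le1/n$.

We first construct the piece that will be glued in. Put $j=m-1$, and let $\varphi$ solve
$$\varphi''=\tfrac j2\varphi^{-j-1},\qquad\varphi(0)=1,\qquad\varphi'(0)=0.$$
Then $\varphi'^2=1-\varphi^{-j}$. Set $\psi=\frac2j\varphi'$. The function $\varphi$ is even, and $\psi$ is odd with $\psi'=\varphi^{-j-1}$. So for any $0<c_1\le c$,
$$g_1=dt^2+c_1^2\varphi^2g_{S^m}+\psi^2g_{S^p}$$
is a smooth metric on $\mathbb R^{p+1}\times S^m$. With $\kappa=\frac j2\varphi^{-j-2}$, we have
$$\frac{\varphi''}{\varphi}=\frac{\varphi'\psi'}{\varphi\psi}=\kappa,\qquad\frac{\psi''}{\psi}=-m\kappa .$$
The eigenvalues of the Ricci tensor of $g_1$ are therefore
$$m(p-1)\kappa,\qquad(p-1)\frac{1-\psi'^2}{\psi^2},\qquad(m-1)\frac{c_1^{-2}-\varphi'^2}{\varphi^2}-(p+1)\kappa .$$
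All three are nonnegative. For the last, use $\varphi'\le1$, $\kappa\le\frac{m-1}{2}\varphi^{-2}$ and $c_1\le1/n$. The function $u_1=\varphi^{-j/2}$ satisfies
$$\frac{\Delta u_1}{u_1}=-\frac{j^2}4\frac{\varphi'^2}{\varphi^2}-\frac j2(p+1)\kappa<0.$$
Thus $(g_1,u_1)$ is good.

As $t\to\infty$, the functions $\log(\varphi/t)$ and $\log(j\psi/2)$ tend to zero together with their first two dotted derivatives. Multiply both by a cut-off function of $t/R$ that drops from $1$ to $0$ on $[R,2R]$. Define $g_1$ and $u_1$ by the same formulas, using the modified $\varphi$ and $\psi$. For large $R$, Lemma 2.1(ii) shows that the pair remains good. For $t\ge2R$ it has
$$\eta=c_1t,\qquad h=2/j,\qquad u=t^{-(m-1)/2}.\tag{3.2}$$
On $\{t\le2R\}$ we have $Q\ge\varepsilon'$ for some $\varepsilon'>0$. Neither $R$ nor $\varepsilon'$ depends on $c_1$.

Now choose $t_0$ so small that (3.1) holds on $\{0<t\le t_0\}$ and $\min\{\varepsilon,\varepsilon'\}\,t_0^{-2}>\lambda$. Moving inward from $t_0$, we change the pair in four stages, always with $\beta=D/2$.

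1. Use Corollary 2.2 to reach $\eta=ct$.
2. Let $(a,b)$ run along $\Gamma$, smoothly and so slowly in $\log t$ that Lemma 2.1 applies.
3. Keep $(a,b)=(a_*,b_1)$ while $\log t$ decreases by an amount $T$.
4. Return slowly along $\Gamma$ to $(1,0)$, arriving at $t=t_1$.

Since $a\ge1$, the ratio $\eta/t$ does not increase as $t$ decreases. Hence $\eta\le ct$ during stages 2, 3 and 4. By Lemma 2.1(i), the pair is good with $Q\ge\varepsilon t^{-2}>\lambda$.

For $t\le t_1$ we have $\eta=c_1t$ with $c_1\le c$, the function $h$ is a constant $h_1$, and $u$ is a multiple of $t^{-(m-1)/2}$. The logarithm of $h/t$ has dotted derivative $b-1$. Therefore
$$\log(h_1/t_1)=C_1-(b_1-1)T,$$
where $C_1$ is independent of $T$.

Put $\ell=jh_1/2$, and take $T$ so large that $2R\ell<t_1$. By (3.2), the pair $(\ell^2g_1,C_2u_1)$, for a suitable constant $C_2$, agrees with ours on $\{2R\ell\le t\le t_1\}$. On $\{t\le2R\ell\}$ it has $Q\ge\varepsilon'\ell^{-2}>\lambda$. Gluing it in replaces $S^p\times D^{m+1}$ by $D^{p+1}\times S^m$, which is the given surgery. ∎

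## §4 Blocks and Projective Blow-up

In this section, we describe an operation that is admissible for every $\gamma>0$ and can change the bordism class.

**Definition 4.1.** A *block* of dimension $q\ge3$ is a manifold with a good pair that, outside a compact set, is the exterior of a ball in $\mathbb R^q$ with $u=t^{-(q-2)/2}$. It is an *$H$-block* if a compact group $H$ preserves the pair and acts linearly on the Euclidean end.

For example, $\mathbb R^q$ is an $O(q)$-block. The function $(1+t^2)^{-(q-2)/4}$ is strictly superharmonic. It remains so if the constant $1$ is replaced by a cut-off function of $t/R$ with $R$ large.

**Lemma 4.2.** *Suppose the normal bundle of $P\subset M$ has structure group $H$. Then replacing each normal disk by the compact part of an $H$-block is admissible.*

*Proof.* Choose a principal connection, and apply Lemma 1.2 with the induced connection on $\nu$. Apply Lemma 1.3 with $h=1$, taking for $K$ a compact part of the block that extends into the Euclidean end. Near $\partial K$, the metric $L^{-2}g_L$ coincides with $g_0$, and $u$ is a multiple of $t^{-(q-2)/2}$. For large $L$ this metric has $Q\ge cL^2>\lambda$, so it can be glued in. ∎

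Let $F$ be $\mathbb{CP}^k$ or $\mathbb{HP}^k$ with $k\ge2$, and let $q=\dim F$. Fix $o\in F$, and let $H$ be the group of all isometries of $F$ that fix $o$.

**Proposition 4.3.** *For every $\gamma>0$, the manifold $F\setminus\{o\}$ is an $H$-block.*

*Proof.* The Hopf fibration of the unit sphere $S^{q-1}\subset T_oF$ has fibers $S^d$, with $d=1$ or $3$. Its base has dimension $l=q-1-d\ge2$. Write the round metric as $g_{\rm hor}+g_{\rm ver}$.

In polar coordinates about $o$, the manifold $F\setminus\{o\}$ is obtained from $[0,\infty)\times S^{q-1}$ by collapsing the Hopf fibers at $s=0$. The $H$-invariant metric
$$ds^2+\eta(s)^2g_{\rm hor}+h(s)^2g_{\rm ver}$$
is smooth if $\eta$ is even and positive, and $h$ is odd with $h'(0)=1$. Its Ricci eigenvalues are (see [Be, Chapter 9])
$$\begin{aligned}
R_s&=-l\frac{\eta''}\eta-d\frac{h''}h,\\
R_{\rm ver}&=-\frac{h''}h+(d-1)\frac{1-h'^2}{h^2}-l\frac{h'\eta'}{h\eta}+l\frac{h^2}{\eta^4},\\
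R_{\rm hor}&=-\frac{\eta''}\eta+\frac{l-1+3d-(l-1)\eta'^2}{\eta^2}-d\frac{h'\eta'}{h\eta}-2d\frac{h^2}{\eta^4}.
\end{aligned}$$

Put $c=\frac2{l+2}$. Let $\eta$ solve $\eta''=c\,\eta^{-l-3}$ with $\eta(0)=1$ and $\eta'(0)=0$, and set $h=\eta\eta'/c$. With $w=\eta^{-l-2}\in(0,1]$, we find
$$\eta'^2=c^2(1-w),\qquad h^2=\eta^2(1-w),\qquad h'=c(1-w)+w,\qquad\frac{h''}h=-\frac{lcw}{\eta^2}.$$
Substitution gives
$$\begin{aligned}
\eta^2R_s&=l(d-1)cw,\\
\eta^2R_{\rm ver}&\ge l(1-c^2)(1-w),\\
\eta^2R_{\rm hor}&=(q-2)(1-c^2)(1-w)+\big(l-1+3d-(d+1)c\big)w.
\end{aligned}$$
Hence $\mathrm{Ric}\ge0$. For $u=\eta^{-\beta}$ with $\beta=\frac{q-2}2$,
$$\eta^2\,\frac{\Delta u}u=-\beta^2c^2(1-w)-\beta(d+1)cw<0.$$
So the pair is good.

In the coordinate $t=\eta/c$, the metric is
$$(1-w)^{-1}dt^2+c^2t^2\big(g_{\rm hor}+(1-w)g_{\rm ver}\big),\qquad w=(ct)^{-l-2}.$$
Its rescalings at infinity converge smoothly to the cone $dt^2+c^2t^2g_{S^{q-1}}$, on which $t^{-\beta}$ defines a good pair. We may therefore cut off $w$ at a large radius and keep the pair good. Finally, the first pair of Corollary 2.2, with $p=0$ and $t_0$ large, joins this cone to a Euclidean end. Every step is $H$-invariant. ∎

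We refer to the operation given by Lemma 4.2 and Proposition 4.3 as a *blow-up* along $P$.

## §5 Regluing of Disk Bundles

In this section, we show that for $\gamma>\frac4{n-2}$ the cross section of a neck can be deformed at will.

**Proposition 5.1.** *Let $\gamma>\frac4{n-2}$, and let $P\subset M^n$ have normal bundle $\nu$ of rank at least $3$. Let $\nu'$ be a vector bundle of rank at least $3$ over a closed manifold, and let $f:S(\nu')\to S(\nu)$ be any diffeomorphism of the sphere bundles. Then removing $D(\nu)$ and gluing in $D(\nu')$ by $f$ is admissible.*

*Proof.* Choose $\varepsilon_0>0$ with
$$c_0=\tfrac\gamma4(n-2)^2-(n-2)-\varepsilon_0>0.$$
Call a metric $k$ on a closed $(n-1)$-manifold *large* if $\mathrm{Ric}_k\ge-\varepsilon_0k$. For a large metric, the cone
$$\big(dt^2+t^2k,\ t^{-(n-2)/2}\big)\tag{5.1}$$
is good, with $t^2Q\ge c_0$.

Any two large metrics on the same manifold are joined by a smooth path $k_\sigma$ of large metrics: scale up, interpolate linearly, and scale down. If $\sigma$ varies slowly enough with $\log t$, then $dt^2+t^2k_{\sigma(t)}$ with the same function $u$ is still good. Thus any two cones (5.1) over the same manifold can be joined by a good pair. It remains to produce such a cone on each side of the gluing.

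On the side of $M$, first apply Lemma 1.2. Take $Y=\mathbb R^p$ with $p=\dim P$, and let $\Gamma=\{1\}\times[0,1]$, which lies in $\mathcal A$ by Lemma 2.3(2). Start from $\eta=t$ and $h=1$ on $\{t\ge1\}$. Moving inward, use Corollary 2.2 to reach $\eta=ct$, and then let $(a,b)$ run slowly along $\Gamma$ with $\beta=D/2$. By Lemma 2.1 the pair is good. For $t$ below some $t_1$, it has
$$\eta=ct,\qquad h=c't,\qquad u=Ct^{-(n-2)/2}.$$

Apply Lemma 1.3 with $K=[t_1,2]\times S^m$, and scale by $L^{-2}$. For large $L$, the result can be glued to the standard form of Lemma 1.2, and it has $Q>\lambda$. Its inner end is a cone over the connection metric
$$k=c^2g_{S^m}+L^2c'^2g_P$$
on $S(\nu)$. As $L\to\infty$, this metric converges locally to a round sphere times $\mathbb R^p$, so it is large for large $L$. On this cone, $Q\ge c_0t^{-2}>\lambda$.

On the other side, start from the block $\mathbb R^{q'}$, where $q'$ is the rank of $\nu'$. Carry out the same two steps moving outward, using the second pair of Corollary 2.2. Lemma 1.3, with $K$ a ball, gives a good pair on the total space of $\nu'$. Outside a compact set it is a cone over a large metric on $S(\nu')$.

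Join this cone to the cone over $f^*k$. After scaling by a sufficiently small constant, the whole piece has $Q>\lambda$ and fits into the inner end constructed above. ∎

## §6 Bordism

In this section, we collect the topological input. The first lemma is the argument of Gromov and Lawson [G-L], with the additional observation that surgeries on $S^0$ are not needed.

**Lemma 6.1.** *Let $M$ and $N$ be closed simply connected $n$-manifolds with $n\ge5$. Suppose either that they are spin and spin bordant, or that $M$ is not spin and they are oriented bordant. Then $M$ is obtained from $N$ by surgeries on spheres of dimensions between $1$ and $n-3$.*

*Proof.* Let $W$ be a bordism. By interior surgeries, make $W$ connected and simply connected, and then kill the kernel of $w_2:\pi_2(W)\to\mathbb Z_2$. In the spin case we keep $W$ spin, and so $\pi_2(W)=0$. In the other case $\pi_2(W)=\mathbb Z_2$, and $\pi_2(M)$ maps onto it because $w_2(M)\neq0$.

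Thus $H_i(W,M)=0$ for $i\le2$, and $H_i(W,N)=0$ for $i\le1$. By duality, $H_i(W,N)=0$ for $i\ge n-1$, and $H_{n-2}(W,N)$ is free.

Smale's theorem [Sm] applies to simply connected bordisms of dimension at least $6$ with simply connected ends. It gives a handle decomposition on $N$ with one $i$-handle for each generator of $H_i(W,N)$ and one further $(i+1)$-handle for each torsion generator. All indices therefore lie between $2$ and $n-2$. ∎

By a *pointed $F$-bundle* we mean a bundle over a closed manifold whose fiber $F$ and structure group $H$ are as in Proposition 4.3. Such a bundle has a section given by $o$.

**Lemma 6.2.** *Every class in $\Omega_n^{SO}$, $n>0$, is represented by a disjoint union of pointed $\mathbb{CP}^k$-bundles with $k\ge2$.*

*Proof.* The classes so represented form an ideal $I$. We use the results of Milnor and Wall on $\Omega_*^{SO}$; see [W] and [St].

The quotient of $\Omega_*^{SO}$ by its torsion is a polynomial ring. Its generator in dimension $4i$ is an integer combination of $\mathbb{CP}^{2i}$ and the hypersurfaces $H_{r,s}\subset\mathbb{CP}^r\times\mathbb{CP}^s$ of bidegree $(1,1)$, where $2\le r<s$ and $r+s=2i+1$. The manifold $H_{r,s}$ is the projectivization of a complex vector bundle of rank $s$ over $\mathbb{CP}^r$. Since $s>r$, that bundle has a nowhere vanishing section. Hence $H_{r,s}$ is a pointed $\mathbb{CP}^{s-1}$-bundle, and all the generators lie in $I$.

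The torsion is the image of Wall's homomorphism $\partial:\mathcal W_{*+1}\to\Omega_*^{SO}$. Here $\mathcal W_*$ consists of the unoriented classes of manifolds whose $w_1$ is pulled back by a map to $S^1$, and $\partial$ takes the preimage of a regular value. The algebra $\mathcal W_*$ is generated by:

- the spaces $\mathbb{CP}^{2^i}$ with $i\ge1$;
- certain Dold manifolds $S^r\times_{\mathbb Z_2}\mathbb{CP}^k$ with $k\ge2$;
- the mapping tori of the involutions of these Dold manifolds induced by a reflection of $S^r$.

Each of these is a $\mathbb{CP}^k$-bundle whose structure group is trivial or generated by conjugation, so it is pointed. Hence every monomial in the generators is a pointed bundle. Since the fiber is simply connected, the map to $S^1$ can be chosen to factor through the base. Then $\partial$ of the monomial is the restriction of the bundle to a hypersurface in the base, and it lies in $I$. ∎

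**Lemma 6.3.** *Every class in the kernel of $\alpha:\Omega_n^{Spin}\to KO_n$ is represented by a pointed $\mathbb{HP}^2$-bundle.*

*Proof.* Let $G=PSp(3)$. By Stolz [S1] and Kreck–Stolz [K-S], the kernel of $\alpha$ is the image of the map $\Omega_{n-8}^{Spin}(BG)\to\Omega_n^{Spin}$ that takes total spaces of $\mathbb{HP}^2$-bundles. So it suffices to show that
$$\pi_*:\Omega_*^{Spin}(BH)\to\Omega_*^{Spin}(BG)$$
is onto, where $H\subset G$ is the stabilizer of $o$.

The map $\pi:BH\to BG$ is a bundle with fiber $\mathbb{HP}^2$, whose Euler characteristic is $3$. Over each finite skeleton, the Becker–Gottlieb transfer [B-G] is a stable map $\tau$ such that $\pi\tau$ induces multiplication by $3$ on homology. Hence $\pi_*$ is onto after inverting $3$.

After inverting $2$, we may replace $\pi$ by $BSp(2)\times BSp(1)\to BSp(3)$. This map is onto in homology by the Leray–Hirsch theorem. Both homologies are free and concentrated in degrees divisible by $4$, as is $\Omega_*^{Spin}[\frac12]$. The Atiyah–Hirzebruch spectral sequences therefore collapse, and $\pi_*$ is onto after inverting $2$.

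The cokernel of $\pi_*$ vanishes after inverting either $2$ or $3$, so it is zero. ∎

**Lemma 6.4.** *For $n\ge8$, every element of $KO_n$ equals $\alpha(Z)$ for a closed spin manifold $Z$ that is the union of two disk bundles of rank $4$, glued along their boundaries.*

*Proof.* We use a plumbing of Milnor [M]. Plumb two $D^4$-bundles over $S^4$ with Euler number $0$ and Pontryagin numbers $4$ and $112$. The result has hyperbolic intersection form, so its signature $\sigma$ is $0$ and $p_1^2=2\cdot4\cdot112=896$.

Its boundary is a homotopy $7$-sphere. The Eells–Kuiper invariant $(p_1^2-4\sigma)/896$ mod $1$ classifies homotopy $7$-spheres [E-K], and here it vanishes. We can therefore attach an $8$-ball and obtain a closed spin manifold $E$ with
$$\hat A(E)=\frac{p_1^2-4\sigma}{896}=1.$$

The complement in $E$ of the first disk bundle consists of a $4$-handle and an $8$-handle. Read in the opposite direction, it is a ball with one $4$-handle attached. Every smooth $S^3\subset S^7$ is unknotted [Ha], so this complement is also a $D^4$-bundle over $S^4$.

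Now $\alpha$ is a surjective ring homomorphism in nonnegative degrees, and $\alpha(E)$ is the Bott element. Hence we may take $Z=E\times X$ for a suitable closed spin manifold $X$ of dimension $n-8$. ∎

## §7 Proofs of the Main Theorems

In this section, we combine the three operations. Let $\mathcal B$ be the class of closed $n$-manifolds that arise from a block by adding the point at infinity, with the chart given by inversion.

**Theorem 7.1.** *Let $M^n$ be closed and simply connected with $n\ge5$. Assume either that $\gamma>\frac4{n-2}$, or that $\gamma>\gamma_n$ and $M$ satisfies condition (3) of Theorem A. Then $M\in\mathcal B$.*

*Proof.* We have $S^n\in\mathcal B$. The class $\mathcal B$ is preserved by admissible operations, because the submanifold involved can be moved off the point at infinity. In both cases $\gamma>\gamma_n$, so Theorem 3.1 applies to all the surgeries in Lemma 6.1.

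We work in spin bordism if $M$ is spin, and in oriented bordism otherwise. By Lemmas 6.2, 6.3 and 6.4, $M$ is bordant to a manifold $Z$ each of whose components is a pointed bundle or a union of two disk bundles of rank $4$. The second type is needed only when $M$ is spin with $\alpha(M)\ne0$. In that case $n\ge8$, since $\Omega_n^{Spin}=0$ for $n=5,6,7$, and $\gamma>\frac4{n-2}$ by hypothesis. If $Z$ is empty, then $M\in\mathcal B$ by Lemma 6.1 with $N=S^n$.

Otherwise write $Z=A\cup A'$. On a pointed bundle, $A$ is a tubular neighborhood of the section. On a component of the second type, $A$ is one of the two disk bundles. Thus each component of $A$ is a disk bundle of rank at least $4$, and each component of $A'$ is a disk bundle of rank at least $2$.

The double $A_1\cup A_2$ of $A$ is null-bordant. Replacing $A_2$ by $A'$ turns it into $Z$. On each component, this replacement is a blow-up or a regluing, so it is admissible by §4 or §5.

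Each component of the double meets $A_1$, and its fundamental group is generated by loops in $A_1$. We can therefore make the double connected and simply connected by surgeries inside $A_1$, compatible with the orientation or spin structure. In the oriented case, we also take a connected sum inside $A_1$ with the nontrivial linear $S^{n-2}$-bundle over $S^2$. That bundle is null-bordant and not spin.

Call the result $N_1$. It is simply connected and null-bordant, and in the oriented case it is not spin. By Lemma 6.1, it is obtained from $S^n$ by admissible surgeries. Hence $N_1\in\mathcal B$.

Replacing $A_2$ by $A'$ in $N_1$ gives a manifold $N\in\mathcal B$. It is also the result of performing the same modifications inside $A\subset Z$, so it is bordant to $M$.

Moreover, $N$ is simply connected. Indeed, $N_1\setminus A_2$ is simply connected by general position. Each component of $A'$ has connected boundary, and the fundamental group of that boundary maps onto the fundamental group of the component. A second application of Lemma 6.1 now gives $M\in\mathcal B$. ∎

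*Proof of Theorem B.* Positive scalar curvature implies condition (3) by [Hi], so $M\in\mathcal B$ under either hypothesis. On the unit sphere, the function $u=1$ has $Q>n-1-\varepsilon$. Apply Lemma 4.2 with $P$ a point, $U$ an $\varepsilon$-ball about it, and the block given by Theorem 7.1. This produces the required metric on $S^n\#M\cong M$.

For the last assertion, note that $1>\frac4{n-2}$ when $n\ge7$. When $n=5$ or $6$, we have $\gamma_n<1$ and condition (3) always holds, so Theorem 7.1 again applies. ∎

*Proof of Theorem A.* The scalar curvature satisfies $R\ge n\,\mathrm{Ric}$, and $n\gamma\le\frac{4(n-1)}{n-2}$. So (1) implies that the conformal Laplacian $-\frac{4(n-1)}{n-2}\Delta+R$ is positive, which gives (2). That (2) implies (3) is the theorem of Hitchin [Hi]. That (3) implies (1) follows from Theorem 7.1 and Lemma 4.2, as in the preceding proof. ∎

*Proof of Theorem C.* Take $\gamma=\frac4{n-1}$ in part (1) and $\gamma=\frac{n-1}{n-2}$ in part (2). As above, Theorem 7.1 provides a block $(g,u)$ whose conformal compactification is $M$. Put $\rho=-\Delta u/u>0$. Then $\mathrm{Ric}>-\gamma\rho$, and the weighted Poincaré inequality is (1.1). Near infinity $\rho=\frac{(n-2)^2}{4r^2}$, so the metric $\rho\,g$ is complete.

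It remains to prove the converse in part (1). Suppose that $\mathrm{Ric}\ge-\frac4{n-1}\rho$ and that property $(\mathcal P_\rho)$ holds. Then for compactly supported $\phi$,
$$\int\Big(\frac{4(n-1)}{n-2}|\nabla\phi|^2+R\,\phi^2\Big)\ge\Big(\frac{4(n-1)}{n-2}-\frac{4n}{n-1}\Big)\int|\nabla\phi|^2,\tag{7.1}$$
and the constant on the right is positive.

Fix a smooth metric on the conformal compactification. The first eigenfunction of its conformal Laplacian corresponds to a positive function $\phi$ with $\phi=O(r^{2-n})$ and $|\nabla\phi|=O(r^{1-n})$. A cut-off argument shows that (7.1) holds for this $\phi$. The left side of (7.1) is conformally invariant, so the first eigenvalue is positive. Hence $M$ has a metric of positive scalar curvature. ∎

## References

[A-P-X] G. Antonelli, M. Pozzetta and K. Xu, *A sharp spectral splitting theorem*, arXiv:2412.12707.

[A-X1] G. Antonelli and K. Xu, *New spectral Bishop–Gromov and Bonnet–Myers theorems and applications to isoperimetry*, arXiv:2405.08918.

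[A-X2] G. Antonelli and K. Xu, *Connected sum of manifolds with spectral Ricci lower bounds*, arXiv:2505.18320.

[B-G] J. Becker and D. Gottlieb, *The transfer map and fiber bundles*, Topology 14 (1975).

[Be] A. Besse, *Einstein Manifolds*, Springer, 1987.

[Bu] B. Burdick, *Ricci-positive metrics on connected sums of projective spaces*, Differential Geom. Appl. 62 (2019).

[C-M-M-R] G. Catino, L. Mari, P. Mastrolia and A. Roncoroni, *Criticality, splitting theorems under spectral Ricci bounds and the topology of stable minimal hypersurfaces*, arXiv:2412.12631.

[C-N] T. Colding and A. Naber, *Characterization of tangent cones of noncollapsed limits with lower Ricci curvature bounds and applications*, Geom. Funct. Anal. 23 (2013).

[E-K] J. Eells and N. Kuiper, *An invariant for certain smooth manifolds*, Ann. Mat. Pura Appl. 60 (1962).

[G-L] M. Gromov and H. B. Lawson, *The classification of simply connected manifolds of positive scalar curvature*, Ann. of Math. 111 (1980).

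[Ha] A. Haefliger, *Plongements différentiables de variétés dans variétés*, Comment. Math. Helv. 36 (1961).

[Hi] N. Hitchin, *Harmonic spinors*, Adv. Math. 14 (1974).

[K-S] M. Kreck and S. Stolz, *$HP^2$-bundles and elliptic homology*, Acta Math. 171 (1993).

[L-N-N] M.-C. Lee, A. Naber and R. Neumayer, *$d_p$-convergence and $\epsilon$-regularity theorems for entropy and scalar curvature lower bounds*, Geom. Topol. 27 (2023).

[L-W] P. Li and J. Wang, *Weighted Poincaré inequality and rigidity of complete manifolds*, Ann. Sci. École Norm. Sup. 39 (2006).

[M-P] S. Mannella and M. Pozzetta, *Sharp warped product spectral splitting and applications*, arXiv:2612.02254.

[M] J. Milnor, *Differentiable structures on spheres*, Amer. J. Math. 81 (1959).

[P] G. Perelman, *Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers*, in Comparison Geometry, MSRI Publ. 30, 1997.

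[R-T] P. Reiser and F. Tripaldi, *Surgery and positive Bakry–Émery Ricci curvature*, arXiv preprint, 2024.

[S-Y] J.-P. Sha and D. Yang, *Positive Ricci curvature on the connected sums of $S^n\times S^m$*, J. Differential Geom. 33 (1991).

[Sm] S. Smale, *On the structure of manifolds*, Amer. J. Math. 84 (1962).

[S1] S. Stolz, *Simply connected manifolds of positive scalar curvature*, Ann. of Math. 136 (1992).

[S2] S. Stolz, *A conjecture concerning positive Ricci curvature and the Witten genus*, Math. Ann. 304 (1996).

[St] R. Stong, *Notes on Cobordism Theory*, Princeton University Press, 1968.

[S-W-Z] Y. Sun, C. Wang and G. Zhu, *Warped product splitting under spectral Ricci curvature*, arXiv:2611.40893.

[W] C. T. C. Wall, *Determination of the cobordism ring*, Ann. of Math. 72 (1960).

[Wr] D. Wraith, *Surgery on Ricci positive manifolds*, J. Reine Angew. Math. 501 (1998).
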